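\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of a relaxation limit]{A short proof of the relaxation limit for a degenerate-parabolic fourth-order rimming-flow equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fourth-order thin-film equation on the circle, Barthwal, Joussen, Lienstromberg and Rohde recently showed that non-negative weak solutions of a parabolic-elliptic relaxation system converge, along a subsequence, to a weak solution. We give a short, self-contained proof of their theorem at full strength. We extract a subsequence only once, for the fluxes, and define the limit by integrating the limit flux in time. All convergence statements then follow from one weighted bound on Fourier coefficients. The same representation shows that the long-time limits of uniformly positive solutions converge as well.
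\end{abstract}

\maketitle

\section{Introduction}

In this article, we simplify the proof of the convergence theorem \cite[Theorem 2.13]{BJLR26} for a relaxation of the \emph{rimming-flow equation}
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t+\big(m(u)(u_{xxx}+u_x)\big)_x=0, & t>0,\ x\in\Sone,\\
u(0,\cdot)=u_0. &
\end{cases}
\end{equation}
Here $u$ is the thickness of a viscous film that lines a rotating cylinder and moves under surface tension, and $x\in\Sone=\R/2\pi\Z$ is the angle. The mobility $m$ vanishes at zero, a typical choice being $m(u)=u^3$.

Models for films on rotating cylinders go back to Moffatt and Pukhnachev; see \cite{BJLR26} for their history. In \cite{PV20}, equation \eqref{eq:PDE} is obtained from a two-fluid Taylor--Couette flow and its positive constant states are shown to be stable. Weak solutions of thin-film equations were introduced by Bernis and Friedman \cite{BF90}. Compared with their equation, \eqref{eq:PDE} has the additional difficulty that its energy does not control the modes $\cos x$ and $\sin x$.

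The approximation proposed in \cite{BJLR26} is the second-order system
\begin{equation}\label{eq:relax}
\begin{cases}
v^\alpha_t-\big(m(w^\alpha)\,\alpha(v^\alpha-w^\alpha)_x\big)_x=0, & t>0,\ x\in\Sone,\\
w^\alpha_{xx}+w^\alpha+\alpha(v^\alpha-w^\alpha)=0, & t>0,\ x\in\Sone,\\
v^\alpha(0,\cdot)=u_0, &
\end{cases}
\end{equation}
with a large parameter $\alpha$. Systems of this kind were used by Corli and Rohde \cite{CR12} for conservation laws. Perthame and Poulain \cite{PP21} study one for the Cahn--Hilliard equation, with the mobility evaluated at the first unknown. A hyperbolic relaxation of thin-film equations is treated in \cite{BDR26} by a relative energy method, which requires a smooth solution of the limit equation.

The only proof of convergence for \eqref{eq:relax} known to us is the one in \cite{BJLR26}, which follows the pattern of \cite{BF90}. It starts from the film heights. An energy equality and a mollification argument give a uniform H\"older bound for $w^\alpha$, and the Arzel\`a--Ascoli theorem produces a limit $u$. Four further subsequences are then extracted, and the time derivative, the initial value and the nonlinear term of the limit are identified one after another.

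We start from the fluxes $F^\alpha=m(w^\alpha)(w^\alpha_{xxx}+w^\alpha_x)$ instead. Once $F^\alpha$ is regarded as given, \eqref{eq:relax} is a linear system that can be solved explicitly, mode by mode. We therefore take a weak $L^2$-limit $F$ of the fluxes and \emph{define}
\begin{equation*}
u(t)=u_0-\int_0^tF_x\,d\tau .
\end{equation*}
This has three advantages.
\begin{itemize}
\item The initial condition, the equation $u_t+F_x=0$ and the convergence of the time derivatives hold by construction.
\item Every Fourier coefficient converges. Hence neither a further subsequence nor a uniform H\"older bound for $w^\alpha$ is needed.
\item The limit $F$ is identified directly, by a division on $\{u>0\}$ and by one inequality on $\{u=0\}$.
\end{itemize}
We also derive the energy equality mode by mode. This requires only the product rule for scalar functions, in place of the Lions--Magenes lemma, and it makes the bound on the initial energy immediate.

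The individual tools are known. The energy equality, the Fourier solution of the elliptic equation and the use of non-negativity to bound the first modes are taken from \cite{BJLR26}, and are reproved below. The flux appears as an unknown in its own right in \cite{EG96,GJL23}, and its separate treatment on and off the positivity set goes back to \cite{BF90}. Obtaining strong convergence from finitely many modes and a uniformly small tail is a classical device, used for instance by Hopf \cite{Hop51}. H\"older continuity in time by interpolation is standard too; see \cite{Sau21} for an instance in thin-film theory. Our contribution is the shorter route through these tools.

\subsection{Notation}

We write $Q=[0,T]\times\Sone$. For $k\in\Z$ and $r\in\R$ we set
\begin{equation*}
\hat f_k=\frac1{2\pi}\int_{\Sone}f\,\ee^{-\ii kx}\,dx,
\qquad
\norm{f}_{H^r}^2=2\pi\sum_{k\in\Z}(1+k^2)^r\abs{\hat f_k}^2 .
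\end{equation*}
The Fourier coefficients of the initial value $u_0$ are called $a_k$. For every real $N>0$ we have $\sum_{\abs k>N}k^{-2}\le4/N$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:split}
\norm{f}_{L^\infty}\le\sum_{\abs k\le N}\abs{\hat f_k}+N^{-1/2}\norm{f}_{H^1},
\qquad f\in H^1(\Sone).
\end{equation}
The space $C^{1/8,1/2}(Q)$ consists of the functions that are H\"older continuous with exponent $1/8$ in $t$ and $1/2$ in $x$. Unless stated otherwise, constants $C$ depend only on $m$ and on an upper bound for $\norm{u_0}_{H^1}$.

\subsection{Main results}

Section \ref{sec:conv} contains the whole proof of the convergence theorem. It consists of one a-priori estimate (Lemma \ref{lem:apriori}) and the passage to the limit (Theorem \ref{thm:conv}), and uses no result from \cite{BJLR26}.

Section \ref{sec:long} is a supplement. In Theorem \ref{thm:long} we use the same formulae to prove convergence of the long-time limits, which \cite[Theorem 4.5]{BJLR26} obtains from higher-order energies.

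As in \cite[Theorem 2.13]{BJLR26}, the solutions of \eqref{eq:relax} are assumed to be given. We do not revisit the existence theory in \cite[Theorems 3.2 and 4.3]{BJLR26}.

\section{Convergence of weak solutions of the relaxation system by means of their fluxes}\label{sec:conv}

In this section, we pass from \eqref{eq:relax} to \eqref{eq:PDE} on a fixed interval $[0,T]$. We first fix the hypothesis on the mobility and recall the two notions of solution from \cite{BJLR26}.

\begin{assumption}\label{as:m}
The function $m\colon[0,\infty)\to[0,\infty)$ is continuous, $m(0)=0$, and $m>0$ on $(0,\infty)$.
\end{assumption}

In \cite{BJLR26} the mobility is also smooth on $(0,\infty)$. This plays no role here.

\begin{definition}[Weak solution of the limit equation]\label{def:limit}
Let $u\in C(Q)$ be non-negative and set $P=\{(t,x)\in(0,T)\times\Sone: u(t,x)>0\}$. Then $u$ is a weak solution of \eqref{eq:PDE} if
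\begin{enumerate}
\item[(i)] $u\in L^2((0,T);H^1)$, $u_t\in L^2((0,T);H^{-1})$, and $u(t)\to u_0$ in $L^2$ as $t\searrow0$;
\item[(ii)] $u$ has three weak $x$-derivatives in $P$, and $m(u)u_{xxx}\in L^2(P)$;
\item[(iii)] every $\phi\in L^2((0,T);H^1)$ satisfies
\begin{equation*}
\int_0^T\langle u_t,\phi\rangle_{H^{-1},H^1}\,dt=\int_Pm(u)(u_{xxx}+u_x)\,\phi_x\,d(t,x).
\end{equation*}
\end{enumerate}
\end{definition}

\begin{definition}[Weak solution of the relaxed problem]\label{def:relax}
A pair $v,w\in L^2((0,T);H^1)$ is a weak solution of \eqref{eq:relax} if $w\ge0$ almost everywhere, $v_t\in L^2((0,T);H^{-1})$, $v(t)\to u_0$ in $L^2$ as $t\searrow0$, and all $\phi,\psi\in L^2((0,T);H^1)$ satisfy
\begin{align}
\int_0^T\langle v_t,\phi\rangle_{H^{-1},H^1}\,dt&=-\int_Qm(w)\,\alpha(v-w)_x\,\phi_x\,d(t,x),\label{eq:weak1}\\
\int_Qw_x\psi_x\,d(t,x)&=\int_Q\big(w+\alpha(v-w)\big)\psi\,d(t,x).\label{eq:weak2}
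\end{align}
\end{definition}

Next, we express a weak solution $(v,w)$ with $\alpha\ge2$ through its flux. We take the representative of $v$ that is absolutely continuous with values in $H^{-1}$, so that $v(0)=u_0$. Equation \eqref{eq:weak2} says that
\begin{equation}\label{eq:mult}
\hat w_k(t)=s_k\hat v_k(t),\qquad s_k=\frac{\alpha}{\alpha+k^2-1}\in(0,2],
\end{equation}
for almost every $t$. After changing $w$ on a null set, this holds for every $t$. Since $(1+k^2)s_k\le\alpha$, we obtain $w\in C([0,T];H^1)\cap L^2((0,T);H^3)$. Thus $w$ is continuous and non-negative on $Q$, and
\begin{equation*}
q:=w_{xxx}+w_x=-\alpha(v-w)_x\qquad\text{and}\qquad F:=m(w)\,q
\end{equation*}
belong to $L^2(Q)$. Equation \eqref{eq:weak1} now reads $v_t=-F_x$, that is,
\begin{equation}\label{eq:modes}
\hat v_k(t)=a_k-\ii k\int_0^t\hat F_k\,d\tau,\qquad k\in\Z,\ t\in[0,T].
\end{equation}

\begin{lemma}[A-priori estimate]\label{lem:apriori}
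Let $u_0\in H^1(\Sone)$ and $\alpha\ge2$. Every weak solution $(v,w)$ of \eqref{eq:relax} satisfies
\begin{equation*}
\sup_{0\le t\le T}\Big(\norm{w(t)}_{H^1}^2+\alpha\norm{v(t)-w(t)}_{L^2}^2\Big)+\int_Q\big(m(w)q^2+F^2\big)\,d(t,x)\le C.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\hat q_k=-\ii k(k^2-1)s_k\hat v_k$, which vanishes for $\abs k\le1$. By \eqref{eq:modes} and the product rule,
\begin{equation*}
\frac{d}{dt}\,(k^2-1)s_k\abs{\hat v_k}^2=-2\operatorname{Re}\big(\overline{\hat q_k}\,\hat F_k\big).
\end{equation*}
We integrate in time and sum over $\abs k\ge2$. The right-hand side converges absolutely because $q,F\in L^2(Q)$. With
\begin{equation*}
E(t):=\pi\sum_{\abs k\ge2}(k^2-1)s_k\abs{\hat v_k(t)}^2,
\end{equation*}
Parseval's identity gives
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\!\!\int_{\Sone}m(w)q^2\,dx\,d\tau=E(0)\le\tfrac12\norm{\partial_xu_0}_{L^2}^2,\qquad t\in[0,T],
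\end{equation}
where the inequality holds since $s_k\le1$ for $k\ne0$.

For $\abs k\ge2$ we have $1+k^2\le2(k^2-1)$. For $\abs k\le1$ we have $s_k\ge1$, and $w\ge0$ implies $\abs{\hat w_k}\le\hat w_0=s_0a_0$, so that $s_k\abs{\hat v_k}^2\le\abs{\hat w_k}^2\le4a_0^2$. Therefore
\begin{equation}\label{eq:weighted}
\sum_{k\in\Z}(1+k^2)s_k\abs{\hat v_k(t)}^2\le\tfrac2\pi E(t)+20a_0^2\le C.
\end{equation}
This bounds both $\norm{w(t)}_{H^1}^2$ and $\alpha\norm{v(t)-w(t)}_{L^2}^2$, because
\begin{equation*}
s_k^2\le2s_k\qquad\text{and}\qquad\alpha(1-s_k)^2\le\alpha\abs{1-s_k}=\abs{k^2-1}\,s_k .
\end{equation*}
In particular $0\le w\le C$. Hence $F^2\le C\,m(w)q^2$, and \eqref{eq:energy} bounds the integral.
\end{proof}

We can now prove the convergence theorem of \cite{BJLR26}.

\begin{theorem}[Relaxation limit]\label{thm:conv}
Let $T>0$, $\alpha_0\ge2$ and $0\le u_0\in H^1(\Sone)$. For each $\alpha\ge\alpha_0$, let $(v^\alpha,w^\alpha)$ be a weak solution of \eqref{eq:relax} on $[0,T]$. Then every sequence of parameters tending to infinity has a subsequence $(\alpha_n)$ such that
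\begin{equation}\label{eq:conv}
\begin{cases}
w^{\alpha_n}\to u & \text{uniformly on }Q,\\
w^{\alpha_n}\overset{*}{\rightharpoonup}u & \text{in }L^\infty((0,T);H^1),\\
v^{\alpha_n}\to u & \text{in }L^\infty((0,T);L^2),\\
v^{\alpha_n}_t\rightharpoonup u_t & \text{in }L^2((0,T);H^{-1}),\\
w^{\alpha_n}_{xxx}\rightharpoonup u_{xxx} & \text{in }L^2(K)\text{ for every compact }K\subset P,
\end{cases}
\end{equation}
where $u\in C^{1/8,1/2}(Q)$ is a weak solution of \eqref{eq:PDE} with $u(0,\cdot)=u_0$ and positivity set $P$.
\end{theorem}

\begin{proof}
We abbreviate the superscript $\alpha_n$ to $n$. By Lemma \ref{lem:apriori} we may choose the subsequence so that the fluxes $F^n$ converge weakly in $L^2(Q)$. We call the limit $F$ and define
\begin{equation}\label{eq:defu}
u(t):=u_0-\int_0^tF_x\,d\tau\in H^{-1}(\Sone),\qquad t\in[0,T].
\end{equation}
Then $u(0)=u_0$ and $v^n_t=-F^n_x\rightharpoonup-F_x=u_t$, which is $\eqref{eq:conv}_4$.

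\medskip
\noindent\textbf{(i): Convergence of the heights.}
Fix $k\in\Z$. By \eqref{eq:modes} and the weak convergence of $F^n$, we have $\hat v^n_k(t)\to\hat u_k(t)$ for every $t$. This convergence is uniform in $t$, since \eqref{eq:modes} and the Cauchy--Schwarz inequality give $\abs{\hat v^n_k(t_2)-\hat v^n_k(t_1)}\le C\abs k\,\abs{t_2-t_1}^{1/2}$. As $s_k\to1$ for $\alpha\to\infty$, also $\hat w^n_k\to\hat u_k$ uniformly on $[0,T]$.

Lemma \ref{lem:apriori} and Fatou's lemma now yield $\norm{u(t)}_{H^1}\le C$ for every $t$. Applying \eqref{eq:split} to $w^n(t)-u(t)$, we find
\begin{equation*}
\limsup_{n\to\infty}\ \sup_Q\abs{w^n-u}\le CN^{-1/2}\qquad\text{for every }N>0.
\end{equation*}
This proves $\eqref{eq:conv}_1$. In particular, $u$ is continuous and non-negative, and $m(w^n)\to m(u)$ uniformly. Combined with $\eqref{eq:conv}_1$, the bounds $\norm{w^n(t)}_{H^1}\le C$ and $\norm{v^n(t)-w^n(t)}_{L^2}\le C\alpha_n^{-1/2}$ give $\eqref{eq:conv}_2$ and $\eqref{eq:conv}_3$, respectively. We have also verified Definition \ref{def:limit}~(i).

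\medskip
\noindent\textbf{(ii): Identification of the flux.}
On a compact set $K\subset P$, the function $m(u)$ has a positive lower bound. Hence $1/m(w^n)$ is defined on $K$ for large $n$ and tends to $1/m(u)$ uniformly there. With $\eqref{eq:conv}_2$ it follows that
\begin{equation*}
w^n_{xxx}=\frac{F^n}{m(w^n)}-w^n_x\ \rightharpoonup\ \frac{F}{m(u)}-u_x\qquad\text{in }L^2(K).
\end{equation*}
Since $w^n_{xxx}\to u_{xxx}$ in distributions, this limit is $u_{xxx}$. Thus $u_{xxx}\in L^2_{\mathrm{loc}}(P)$, $\eqref{eq:conv}_5$ holds, and $F=m(u)(u_{xxx}+u_x)$ in $P$. In particular $m(u)u_{xxx}=F-m(u)u_x\in L^2(P)$, which gives Definition \ref{def:limit}~(ii).

On the set $\{u=0\}$ we have $m(u)=0$, so Lemma \ref{lem:apriori} shows
\begin{equation*}
\int_{\{u=0\}}\abs{F^n}^2\,d(t,x)\le\sup_Q\abs{m(w^n)-m(u)}\int_Qm(w^n)\abs{q^n}^2\,d(t,x)\longrightarrow0 .
\end{equation*}
Hence $F=0$ almost everywhere outside $P$, and the equation $u_t=-F_x$ is exactly Definition \ref{def:limit}~(iii).

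\medskip
\noindent\textbf{(iii): H\"older continuity of the limit.}
The exponent $1/2$ in $x$ follows from $\norm{u(t)}_{H^1}\le C$. For $0\le t<t+h\le T$, put $G=\int_t^{t+h}F\,d\tau$. Then $u(t+h)-u(t)=-G_x$ and $\norm{G}_{L^2}\le Ch^{1/2}$. By \eqref{eq:split} and $\sum_{\abs k\le N}k^2\le2N^3$,
\begin{equation*}
\norm{u(t+h)-u(t)}_{L^\infty}\le\sum_{\abs k\le N}\abs k\,\abs{\hat G_k}+CN^{-1/2}\le C\big(N^{3/2}h^{1/2}+N^{-1/2}\big).
\end{equation*}
The choice $N=h^{-1/4}$ gives the bound $Ch^{1/8}$.
\end{proof}

\begin{remark}
The energy inequality of \cite[Lemma 2.14]{BJLR26} follows at once. Let $E_\infty[f]=\pi\sum_{\abs k\ge2}(k^2-1)\abs{\hat f_k}^2$ and $P_t=P\cap((0,t)\times\Sone)$. In \eqref{eq:energy} we have $E(0)\le E_\infty[u_0]$ for every $\alpha$. We apply Fatou's lemma to $E(t)$, and weak lower semicontinuity to the dissipation on compact sets exhausting $P_t$. This gives
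\begin{equation*}
E_\infty[u(t)]+\int_{P_t}m(u)(u_{xxx}+u_x)^2\,d(\tau,x)\le E_\infty[u_0],\qquad t\in[0,T].
\end{equation*}
\end{remark}

\section{Long-time dynamics of positive solutions}\label{sec:long}

In this section, we assume in addition that $m$ is locally Lipschitz continuous on $(0,\infty)$. We show that, for uniformly positive solutions, \eqref{eq:modes} and \eqref{eq:energy} suffice to interchange the limits $t\to\infty$ and $\alpha\to\infty$.

\medskip
\noindent\textbf{\textsc{Uniqueness and decay.}}
The first lemma is the usual energy argument for positive solutions, cf.\ \cite{BF90}. The second rests on the spectral gap above the first modes, which is also used in \cite{PV20,BJLR26}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Problem \eqref{eq:PDE} has at most one weak solution that is positive on $Q$.
\end{lemma}

\begin{proof}
Let $u,\tilde u$ be two such solutions; in this proof, constants may depend on them. Both are bounded away from zero and hence lie in $L^2((0,T);H^3)$. The difference $z=u-\tilde u$ satisfies $z(0)=0$ and $z_t=-J_x$, where
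\begin{equation*}
J=m(u)(z_{xxx}+z_x)+\big(m(u)-m(\tilde u)\big)\tilde q\in L^2(Q),\qquad\tilde q=\tilde u_{xxx}+\tilde u_x .
\end{equation*}
Thus $z$ has mean zero, and $\norm{m(u)-m(\tilde u)}_{L^\infty}\le C\norm{z_x}_{L^2}$. We differentiate $k^2\abs{\hat z_k}^2$, integrate and sum as in Lemma \ref{lem:apriori}. Using Young's inequality and the term $-m(u)z_{xxx}^2$ to absorb $z_{xxx}$, we obtain
\begin{equation*}
\tfrac12\norm{z_x(t)}_{L^2}^2=-\int_0^t\!\!\int_{\Sone}Jz_{xxx}\,dx\,d\tau\le C\int_0^t\big(1+\norm{\tilde q}_{L^2}^2\big)\norm{z_x}_{L^2}^2\,d\tau .
\end{equation*}
The equality shows that $\norm{z_x}_{L^2}$ is continuous in time, and Gronwall's lemma gives $z=0$.
\end{proof}

\begin{lemma}[Exponential decay]\label{lem:decay}
In the situation of Lemma \ref{lem:apriori}, suppose that $w\ge\kappa>0$ on $Q$. Then
\begin{equation*}
E(t)^{1/2}+\int_t^T\norm{F}_{L^2}\,d\tau\le C\norm{\partial_xu_0}_{L^2}\,\ee^{-\rho t},\qquad t\in[0,T],
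\end{equation*}
where $C,\rho>0$ depend only on $m$, $\kappa$ and an upper bound for $\norm{u_0}_{H^1}$.
\end{lemma}

\begin{proof}
Since $\kappa\le w\le C$, we have $m(w)\ge\mu$ for a constant $\mu>0$. For $\abs k\ge2$ we have $(k^2-1)s_k\ge1$, and therefore $\norm{q}_{L^2}^2\ge8E$. Now \eqref{eq:energy} gives $E'\le-8\mu E$, so $E(t)\le E(0)\ee^{-8\mu t}$. Moreover, $F^2\le C\,m(w)q^2$ and \eqref{eq:energy} imply
\begin{equation*}
\int_t^{\min\{t+1,T\}}\norm{F}_{L^2}\,d\tau\le CE(t)^{1/2}.
\end{equation*}
Summing over consecutive unit intervals proves the claim with $\rho=4\mu$.
\end{proof}

\medskip
\noindent\textbf{\textsc{Convergence of the long-time limits.}}
A weak solution is called global if it is a weak solution on $[0,T]$ for every $T>0$.

\begin{theorem}[Interchange of limits]\label{thm:long}
Let $u_0\in H^1(\Sone)$ be positive. For $\alpha\ge\alpha_0\ge2$, let $(v^\alpha,w^\alpha)$ be global weak solutions of \eqref{eq:relax} with $w^\alpha\ge\kappa$, where $\kappa>0$ does not depend on $\alpha$. Then \eqref{eq:PDE} has a unique positive global weak solution $u$. As $t\to\infty$, the functions $v^\alpha(t)$, $w^\alpha(t)$, $u(t)$ converge in $L^2$ to limits $v^\alpha_*,w^\alpha_*,u_*\in\operatorname{span}\{1,\cos x,\sin x\}$, and
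\begin{equation*}
\lim_{\alpha\to\infty}v^\alpha_*=\lim_{\alpha\to\infty}w^\alpha_*=u_* .
\end{equation*}
\end{theorem}

\begin{proof}
Here constants may also depend on $\kappa$. The means of $v^\alpha$ and $w^\alpha$ are $a_0$ and $s_0a_0$. By \eqref{eq:modes} and Lemma \ref{lem:decay}, the coefficients $\hat v^\alpha_{\pm1}=\hat w^\alpha_{\pm1}$ converge as $t\to\infty$, with error at most $C\ee^{-\rho t}$. The remaining modes satisfy
\begin{equation}\label{eq:high}
\sum_{\abs k\ge2}\big(\abs{\hat v^\alpha_k}^2+(1+k^2)\abs{\hat w^\alpha_k}^2\big)\le\tfrac3\pi E .
\end{equation}
Hence $v^\alpha_*$ and $w^\alpha_*$ exist, lie in the stated span, and satisfy
\begin{equation*}
w^\alpha_*-v^\alpha_*=\frac{a_0}{\alpha-1},\qquad\norm{w^\alpha(t)-w^\alpha_*}_{H^1}\le C\ee^{-\rho t}.
\end{equation*}
Every limit provided by Theorem \ref{thm:conv} is bounded below by $\kappa$. By Lemma \ref{lem:unique}, the whole family $w^\alpha$ therefore converges, uniformly on bounded time intervals, to the unique positive global weak solution $u$. Consequently,
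\begin{equation*}
\limsup_{\alpha\to\infty}\norm{u(t)-w^\alpha_*}_{L^2}\le C\ee^{-\rho t}\qquad\text{for every }t\ge0 .
\end{equation*}
Thus $w^\alpha_*$ is Cauchy as $\alpha\to\infty$, and its limit $u_*$ satisfies $\norm{u(t)-u_*}_{L^2}\le C\ee^{-\rho t}$.
\end{proof}

\begin{remark}
The lower bound on $w^\alpha$ is automatic for initial values close to a positive constant, which is the regime of \cite[Theorem 4.5]{BJLR26}. For this, closeness in $H^1$ rather than $H^4$ is enough. Indeed, fix the mean $a_0>0$ and let $\norm{\partial_xu_0}_{L^2}\le\delta\le1$. If $T=0$, or if $w^\alpha\ge a_0/2$ up to time $T$, then \eqref{eq:modes}, \eqref{eq:energy}, \eqref{eq:high} and Lemma \ref{lem:decay} give
\begin{equation*}
\norm{w^\alpha(T)-s_0a_0}_{L^\infty}\le2\abs{a_1}+C\int_0^T\norm{F^\alpha}_{L^2}\,d\tau+CE(T)^{1/2}\le C_0\delta,
\end{equation*}
where $C_0$ depends only on $m$ and $a_0$. Since $s_0a_0\ge a_0$ and $w^\alpha$ is continuous, it follows that $w^\alpha>a_0/2$ for all times and all $\alpha\ge2$, provided that $C_0\delta<a_0/2$.
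\end{remark}

\section*{Statements and Declarations}

\noindent\textsc{Data.} This work involves no data.

\medskip
\noindent\textsc{Preparation.} The proofs and the text were produced by an AI language model.

\end{document}
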